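# A short proof that the Wakimoto homomorphism preserves $p$-centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Wang showed that, in characteristic $p$, the Wakimoto–Feigin–Frenkel homomorphism maps the $p$-center of an affine vertex algebra into the $p$-center of the free field algebra. We prove this in two short lemmas, for all primes and all levels, by adjoining one extra field for each fundamental weight. We then deduce their explicit formulas.

## 1. Introduction

Let $w:V^\kappa(\mathfrak g)\to F=M\otimes\pi^{\kappa-\kappa_c}$ be the free field realization of Wakimoto [W] and Feigin–Frenkel [FF], over a field of characteristic $p$. Here $M$ is a $\beta\gamma$-system and $\pi^{\kappa-\kappa_c}$ is a Heisenberg vertex algebra.

**Previous results.** Arakawa and Wang [AW, Theorem 3.8] showed that $w$ preserves $p$-centers. They derive this from explicit formulas [AW, Theorem 4.1], whose proof uses:

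1. a formula for the fields of $p$-th powers;
2. two commutation lemmas;
3. separate Wick expansions for the generators $e_i$, $h_i$, $f_i$;
4. for $f_i$, integral Wakimoto modules built as limits of twisted Verma modules, a congruence modulo $p^2$, and a reduction to $\mathfrak{sl}_2$.

The last step is given as a sketch [AW, Proposition 4.7].

Dhillon and Losev [DL] recently gave a more general and conceptual version of these results, in a paper whose main theorems assume that $p$ exceeds the Coxeter number. They develop restricted Lie algebras of group ind-schemes, and construct $w$ and its parabolic analogues from chiral differential operators. (I rely on their introduction for this description and have not compared the proofs line by line. I do not treat the parabolic case.)

**What is new.** The contribution is the proof. The difficulty is that the center of $F$ is larger than its $p$-center. At the critical level it contains the whole Heisenberg factor, so commutation arguments inside $F$ do not suffice. We embed $F$ in a slightly larger vertex algebra $E$ and show:

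* the image of the $p$-center is central in $E$ (Lemma 1);
* an element of $F$ that is central in $E$ lies in the $p$-center of $F$ (Lemma 2).

This removes steps 1, 3 and 4. The argument stays in characteristic $p$ and treats all elements of $\mathfrak g$ at once. It needs no restriction on the prime or the level, and no nondegeneracy of the invariant form. The explicit formulas then follow from gradings, except for one scalar, which a gauge transformation determines.

**Credit.** Lemma 1 uses the idea of [AW, Lemmas 4.3 and 4.4], in the larger algebra. The algebra $E$ is modelled on chiral differential operators on the big cell of $G/N_-$ [GMS]. Passing to $G/N_-$ is also a standard device for modular Lie algebras [BMR]. No result of these papers is used.

## 2. Setting and statements

Let $K$ be algebraically closed of characteristic $p>0$. Let $G$ be a simply connected semisimple group over $K$, with restricted Lie algebra $\mathfrak g$. All the vertex algebras below are tensor products over the simple factors, so we assume that the root system is irreducible.

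Fix a Chevalley basis $e_\alpha,f_\alpha$ $(\alpha\in\Delta_+)$, $h_i$ $(1\le i\le\ell)$, with corresponding subgroups $N,N_-,H$. Write $e_i=e_{\alpha_i}$ and $f_i=f_{\alpha_i}$. Let $\langle\,,\rangle$ be the reduction of the normalized invariant form, which is integral on this basis. Let $\kappa\in K$ and $\kappa_c=-h^\vee$.

In any vertex algebra we write $Y(v,z)=\sum v_{(n)}z^{-n-1}$ and call the operators $v_{(n)}$ the *modes* of $v$. We use two special cases of the Borcherds identity:

$$[u_{(m)},v_{(n)}]=\sum_{j\ge0}\binom mj(u_{(j)}v)_{(m+n-j)},\tag{1}$$

$$(u_{(m)}v)_{(n)}=\sum_{j\ge0}(-1)^j\binom mj\Big(u_{(m-j)}v_{(n+j)}-(-1)^m v_{(m+n-j)}u_{(j)}\Big).\tag{2}$$

### The affine vertex algebra

Let $V=V^\kappa(\mathfrak g)$ be the vacuum module for the relations
$$[x_m,x'_n]=[x,x']_{m+n}+m\,\delta_{m+n,0}\,\kappa\langle x,x'\rangle .$$
For $x\in\mathfrak g$ and $m\in\mathbb Z$, put
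$$\iota(x_m)=x_m^p-(x^{[p]})_{mp}.$$
This commutes with every $x'_n$. Indeed, $\operatorname{ad}(x_m^p)=(\operatorname{ad}x_m)^p$ and $\operatorname{ad}(x^{[p]})_{mp}$ both send $x'_n$ to $((\operatorname{ad}x)^px')_{n+mp}$. The central terms vanish because $\langle x,[x,\mathfrak g]\rangle=0$ and $mp=0$ in $K$.

Let $\mathcal Z$ be the algebra generated by all the $\iota(x_m)$. The **$p$-center** of $V$ is $\mathfrak z_0(V)=\mathcal Z|0\rangle$.

### The free fields

The vertex algebra $F=M\otimes\pi^{\kappa-\kappa_c}$ is generated by fields
$$a_\beta(z)=\sum a_{\beta,n}z^{-n-1},\qquad a^*_\beta(z)=\sum a^*_{\beta,n}z^{-n},\qquad b_i(z)=\sum b_{i,n}z^{-n-1},$$
for $\beta\in\Delta_+$ and $1\le i\le\ell$. The first two families generate $M$. The only nonzero brackets are
$$[a_{\beta,m},a^*_{\beta,-m}]=1,\qquad [b_{i,m},b_{j,-m}]=m(\kappa-\kappa_c)\langle h_i,h_j\rangle .$$

As a vector space, $F$ is the polynomial ring in the creation operators $a_{\beta,-n}$, $a^*_{\beta,1-n}$, $b_{i,-n}$ $(n\ge1)$, with $|0\rangle=1$. The remaining modes of the generating fields kill $|0\rangle$, and
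$$a_{\beta,n}=\frac{\partial}{\partial a^*_{\beta,-n}}\quad(n\ge0),\qquad a^*_{\beta,n}=-\frac{\partial}{\partial a_{\beta,-n}}\quad(n>0).\tag{3}$$
A variable with second index $-n$ has conformal weight $n$. The variables $a_\beta$, $a^*_\beta$, $b_i$ have $H$-weights $\beta$, $-\beta$, $0$. We abbreviate $y_\beta=a^*_{\beta,0}$.

The **$p$-center** of $F$ is
$$\mathfrak z_0(F)=\mathfrak z_0(M)\otimes\mathfrak z_0(\pi^{\kappa-\kappa_c})=K\big[\,a_{\beta,-n}^p,\ (a^*_{\beta,1-n})^p,\ b_{i,-n}^p-b_{i,-np}\ :\ n\ge1\,\big].$$

### The homomorphism

The big cell $NH\subset G/N_-$ has coordinate ring $K[y_\beta,s_i^{\pm1}]$. Here $s_i(nt)=\omega_i(t)^{-1}$, where the $\omega_i$ are the fundamental weights, and $n=\prod_\beta\exp(-y_\beta e_\beta)$ in a fixed order. Any other homogeneous coordinates $y_\beta$ over $\mathbb Z_{(p)}$ with the same linear terms would do equally well.

Differentiating the action $(g\phi)(u)=\phi(g^{-1}u)$ gives vector fields
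$$\xi_x=\sum_\beta P^x_\beta\,\frac{\partial}{\partial y_\beta}+\sum_iR^x_i\,s_i\frac{\partial}{\partial s_i}\qquad(x\in\mathfrak g).$$
The coefficients $P^x_\beta,R^x_i$ lie in $K[y]$, because $\xi_x$ commutes with right translation by $H$. Moreover,
$$\xi_x^{\,p}=\xi_{x^{[p]}}.\tag{4}$$
For invariant vector fields on $G$ this is the definition of $x^{[p]}$, and $\xi_x$ is the restriction of such a field to the right $N_-$-invariant functions on $NHN_-$.

The **Wakimoto–Feigin–Frenkel homomorphism** $w:V\to F$ is the affinization of $\xi$. It preserves both gradings and has the form
$$w(x_{-1}|0\rangle)=\sum_\beta P^x_\beta\,a_{\beta,-1}+\sum_iR^x_i\,b_{i,-1}+\sum_\beta S^x_\beta\,a^*_{\beta,-1},\tag{5}$$
with correction terms $S^x_\beta\in K[y]$ whose values we never need. In particular,
$$\begin{aligned}
w(e_{\alpha,-1}|0\rangle)&=a_{\alpha,-1}+\sum_{\beta>\alpha}P^{e_\alpha}_\beta a_{\beta,-1},\\
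w(h_{i,-1}|0\rangle)&=b_{i,-1}-\sum_\beta\beta(h_i)\,y_\beta a_{\beta,-1},\\
w(f_{i,-1}|0\rangle)&=\sum_\beta P^{f_i}_\beta a_{\beta,-1}+y_{\alpha_i}b_{i,-1}+\big(c_i+(\kappa-\kappa_c)\langle e_i,f_i\rangle\big)a^*_{\alpha_i,-1},
\end{aligned}\tag{6}$$
for certain constants $c_i$.

As in [AW], $w$ is the reduction of the complex homomorphism given by the same formulas. Precisely, take a transcendental level $\mathbf k\in\mathbb C$, restrict to coefficients in $\Lambda=\mathbb Z_{(p)}[\mathbf k]$, and specialize $\mathbf k\mapsto\kappa$. The appendix checks that (5) matches the usual description, and proves the integrality that [AW] take for granted.

### The theorems

**Theorem A** ([AW, Theorem 3.8]). *For every $p$ and every $\kappa$, we have $w(\mathfrak z_0(V))\subseteq\mathfrak z_0(F)$.*

**Theorem B** ([AW, Theorem 4.1]). *Put $u_x=w(\iota(x_{-1})|0\rangle)$ and $\zeta_i=b_{i,-1}^p-b_{i,-p}$. Then*
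$$\begin{aligned}
u_{e_\alpha}&=a_{\alpha,-1}^p+\sum_{\beta>\alpha}(P^{e_\alpha}_\beta)^p\,a_{\beta,-1}^p,\\
u_{h_i}&=\zeta_i-\sum_\beta\beta(h_i)\,y_\beta^p\,a_{\beta,-1}^p,\\
u_{f_i}&=\sum_\beta(P^{f_i}_\beta)^p\,a_{\beta,-1}^p+y_{\alpha_i}^p\,\zeta_i+(\kappa^p-\kappa)\langle e_i,f_i\rangle\,(a^*_{\alpha_i,-1})^p .
\end{aligned}$$

The field identities of [AW] are obtained by applying $Y(\cdot,z)$. This replaces $a_{\beta,-1}$, $y_\beta$, $a^*_{\beta,-1}$, $b_{i,-1}$, $b_{i,-p}$ by $a_\beta(z)$, $a_\beta^*(z)$, $\partial a^*_\beta(z)$, $b_i(z)$, $\partial^{(p-1)}b_i(z)$, with normal ordering.

## 3. Proof of Theorem A

We turn the coordinates $s_i$ into fields. Let $\mathfrak s$ be the Lie algebra with basis $b_i,s_i$ $(1\le i\le\ell)$ whose only nonzero brackets are $[b_i,s_i]=s_i$. Give it the symmetric form with $(b_i,b_j)=(\kappa-\kappa_c)\langle h_i,h_j\rangle$ and with every $s_i$ in the radical. This form is invariant, since its radical contains $[\mathfrak s,\mathfrak s]$.

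Let $V(\mathfrak s)$ be the corresponding affine vertex algebra, and set
$$E=M\otimes V(\mathfrak s)\supset F.$$
Thus we have adjoined fields $s_i(z)=\sum s_{i,n}z^{-n-1}$ which commute with $M$ and with each other, and satisfy
$$[b_{j,m},s_{i,n}]=\delta_{ij}\,s_{i,m+n},\qquad s_{i,n}|0\rangle=0\quad(n\ge0).\tag{7}$$
By the PBW theorem,
$$E=K[s_{i,-n}:n\ge1]\otimes F\quad\text{as a vector space.}\tag{8}$$

Give $s_{i,-n}$ conformal weight $n-1$. Then $E$ is a nonnegatively graded vertex algebra. Its weight zero part, with the $(-1)$-product, is the ring $E_0=K[y_\beta,s_i]$, where $s_i=s_{i,-1}|0\rangle$.

Each $x_m$ acts on $E$ as the mode $X_{(m)}$ of $X=w(x_{-1}|0\rangle)$. By (1), this is an action of the affine Lie algebra at level $\kappa$.

**Lemma 1.** *The operator $\iota(x_m)$ on $E$ commutes with all modes of all elements of $E$.*

*Proof.* Let $E'$ be the set of elements of $E$ all of whose modes commute with $\iota(x_m)$. By (2), it is a vertex subalgebra. It contains $w(V)$, since $\iota(x_m)$ commutes with every $x'_n$.

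We show that $E'\supseteq E_0$. Let $\phi\in E_0$. For $j>0$ the vector $X_{(j)}\phi$ has negative conformal weight, so it vanishes. Hence (1) gives
$$[X_{(k)},\phi_{(n)}]=(X_{(0)}\phi)_{(k+n)}.$$
Taking $(k,n)=(0,-1)$ shows that $X_{(0)}$ is a derivation of $E_0$. Taking $(k,n)=(-1,0)$ and applying both sides to $|0\rangle$ gives $X_{(0)}\phi=-\phi_{(0)}X$. So, by (3), (5) and (7),
$$X_{(0)}y_\beta=-a^*_{\beta,1}X=P^x_\beta,\qquad X_{(0)}s_i=-s_{i,0}X=R^x_is_i .$$
Thus $X_{(0)}=\xi_x$ on $E_0$, and $[x_k,\phi_{(n)}]=(\xi_x\phi)_{(k+n)}$ for every $x\in\mathfrak g$. By (4),
$$[\iota(x_m),\phi_{(n)}]=\big(\xi_x^{\,p}\phi-\xi_{x^{[p]}}\phi\big)_{(n+mp)}=0 .$$

Finally, $E_0$ and $w(V)$ generate $E$. Indeed, the first line of (6) gives $a_{\alpha,-1}|0\rangle\in E'$ by descending induction on the height of $\alpha$. The second line then gives $b_{i,-1}|0\rangle\in E'$. Hence $E'=E$. ∎

**Lemma 2.** *An element $v\in F$ lies in $\mathfrak z_0(F)$ if and only if it is killed by the operators (3) and by $s_{1,0},\dots,s_{\ell,0}$.*

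*Proof.* The generators of $\mathfrak z_0(F)$ commute with these operators. This is clear for the partial derivatives (3). For $s_{i,0}$ it follows from
$$(\operatorname{ad}b_{j,-n})^ps_{i,0}=\delta_{ij}\,s_{i,-np}=[b_{j,-np},s_{i,0}].$$
So these operators kill $\mathfrak z_0(F)$.

Conversely, suppose they kill $v\neq0$. We use induction on the total degree $d$ of the polynomial $v$. Let $\bar v$ be its part of degree $d$. By (3), the partial derivatives of $\bar v$ in the variables $a$ and $a^*$ vanish.

Now regard $v$ as a polynomial in creation operators. In the equation $0=v\,s_{i,0}|0\rangle$, move $s_{i,0}$ to the left using (7). Each commutator uses up one factor $b_{i,-n}$, so we obtain
$$0=s_{i,0}v+\sum_{n\ge1}s_{i,-n}\Big(\frac{\partial\bar v}{\partial b_{i,-n}}+\text{an element of $F$ of degree}\le d-2\Big).$$
Since $s_{i,0}v=0$, (8) forces $\partial\bar v/\partial b_{i,-n}=0$ for all $i$ and $n$.

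So $\bar v$ is a polynomial in the $p$-th powers of the variables. Each such power is the top degree part of a generator of $\mathfrak z_0(F)$. Hence some $v'\in\mathfrak z_0(F)$ has top degree part $\bar v$. Then $v-v'$ is killed by the same operators, and is zero or of smaller degree. By induction, $v\in\mathfrak z_0(F)$. ∎

**Proof of Theorem A.** Let $Z\in\mathcal Z$. Then $w(Z|0\rangle)=Z|0\rangle\in F$. The operators in Lemma 2 kill $|0\rangle$, and they commute with $Z$ by Lemma 1. So they kill $Z|0\rangle$, which therefore lies in $\mathfrak z_0(F)$. ∎

## 4. Proof of Theorem B

Let $x$ be $e_\alpha$, $h_i$ or $f_i$. Recall that $e_\alpha^{[p]}=f_i^{[p]}=0$ and $h_i^{[p]}=h_i$. By Theorem A, $u_x$ is an element of $\mathfrak z_0(F)$ of conformal weight $p$. Hence
$$u_x=\sum_\beta\lambda_\beta\,a_{\beta,-1}^p+\sum_j\nu_j\,\zeta_j+\sum_\beta\eta_\beta\,(a^*_{\beta,-1})^p,\qquad\lambda_\beta,\nu_j,\eta_\beta\in K[y].$$

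**Step 1: leading terms.** Count degree in the variables $a$ and $b$ only. By (5), $x_{-1}$ acts as a sum of normally ordered monomials, each with at most one factor of type $a$ or $b$. Such a monomial raises the degree by at most one, and can raise it only if all its factors are creation operators.

So the degree-raising part of $x_{-1}$ is multiplication by $\sum P^x_\beta a_{\beta,-1}+\sum R^x_jb_{j,-1}$. Since $(x^{[p]})_{-p}|0\rangle$ has degree at most one, the degree $p$ part of $u_x$ is the $p$-th power of this polynomial. Therefore $\lambda_\beta=(P_\beta^x)^p$ and $\nu_j=(R^x_j)^p$.

**Step 2: weights.** If $x$ has $H$-weight $\gamma$, then $\eta_\beta$ has $H$-weight $p(\gamma+\beta)$. Nonconstant monomials in the $y$'s have negative weight. So all $\eta_\beta$ vanish for $x=e_\alpha$ and for $x=h_i$, which proves the first two formulas. For $x=f_i$ only $\eta_{\alpha_i}$ can be nonzero, and it is a scalar $\eta$:
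$$u_{f_i}=\sum_\beta(P^{f_i}_\beta)^pa_{\beta,-1}^p+y_{\alpha_i}^p\zeta_i+\eta\,(a^*_{\alpha_i,-1})^p.\tag{9}$$

**Step 3: the scalar.** We construct an operator that fixes $u_{f_i}$. Work first over $\mathbb C$, at level $\mathbf k$. Let $\mu$ be the Cartan element with $\alpha_j(\mu)=\delta_{ij}$, so that $\langle\mu,h_j\rangle=\delta_{ij}\langle e_i,f_i\rangle$. Put
$$q=(\mathbf k-\kappa_c)\langle e_i,f_i\rangle,\qquad\Gamma=\exp\Big(\sum_{n\ge1}\frac{\mu_n}{n}\Big).$$
The exponent lowers conformal weight, so $\Gamma$ is a well-defined operator on the complex Fock space, and it fixes $|0\rangle$.

Let $A(z)$ be $a_\beta(z)$, $a^*_\beta(z)$ or $f_i(z)$, of $H$-weight $\gamma$. By (6) and the affine relations,
$$[\mu_n,A(z)]=\gamma(\mu)z^nA(z),\qquad[\mu_n,b_{j,-m}]=n\,\delta_{nm}\delta_{ij}\,q .$$
Since $\sum z^n/n=-\log(1-z)$, it follows that
$$\Gamma A(z)=(1-z)^{-\gamma(\mu)}A(z)\,\Gamma,\qquad\Gamma\,b_{j,-m}=(b_{j,-m}+\delta_{ij}q)\,\Gamma\quad(m\ge1).\tag{10}$$
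All coefficients in (10) lie in $\Lambda$, because $\gamma(\mu)\in\mathbb Z$. So $\Gamma$ preserves the polynomials with coefficients in $\Lambda$. It therefore specializes to an operator on $F$ satisfying (10), now with $q=(\kappa-\kappa_c)\langle e_i,f_i\rangle$.

The modes of $f_i(z)$ commute with each other, and $f_{i,0}|0\rangle=0$. So (10) gives
$$\Gamma u_{f_i}=(f_{i,-1}-f_{i,0})^p|0\rangle=u_{f_i}.$$

We also compute $\Gamma u_{f_i}$ from (9). The $p$-th power of a sum of commuting operators is taken termwise, and the partial derivatives (3) have $p$-th power zero. Hence (10) shows that $\Gamma$ commutes with every $a_{\beta,-1}^p$ and every $y_\beta^p$, and that it sends
$$(a^*_{\alpha_i,-1})^p\mapsto(a^*_{\alpha_i,-1})^p-y_{\alpha_i}^p,\qquad\zeta_i\mapsto\zeta_i+q^p-q .$$
Thus $0=\Gamma u_{f_i}-u_{f_i}=(q^p-q-\eta)\,y_{\alpha_i}^p$. As $\kappa_c$ and $\langle e_i,f_i\rangle$ are integers,
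$$\eta=q^p-q=(\kappa^p-\kappa)\langle e_i,f_i\rangle.\qquad∎$$

## Appendix: the definition of $w$

This appendix only confirms that the map in Section 2 is the usual one and exists for every $p$.

The theorem of Feigin and Frenkel ([FF]; see [Fr, §§4–5]) is the following. Over $\mathbb C$, at every level, there is a vertex algebra homomorphism given on $e_i,h_i,f_i$ by (6), for suitable constants $c_i$. The $P^x_\beta$ are the coefficients of the action of $\mathfrak g$ on the big cell $N$ of the flag variety.

*Formula (5).* We have $\xi_{e_\alpha}s_j=0$ and $\xi_{h_i}s_j=\delta_{ij}s_j$. By weight, $\xi_{f_i}s_j$ is a multiple of $y_{\alpha_i}s_j$, and $[e_i,f_i]=h_i$ shows that the multiple is $\delta_{ij}$. So (5) holds for the Chevalley generators.

The computation of $X_{(0)}$ in Lemma 1 is valid over $\mathbb C$ for any element of $F$ of conformal weight one. It shows that (5) is equivalent to the statement that $x_0$ acts on $E_0$ as $\xi_x$. This condition is closed under brackets, so it holds for all $x$. The first line of (6) for general $\alpha$ follows by comparing weights.

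*Integrality.* Work at level $\mathbf k$, and let $x$ lie in the Chevalley basis. The $P^x_\beta$ and $R^x_i$ have coefficients in $\mathbb Z_{(p)}$, since the group and the coordinates are defined over that ring. Apply $w$ to the relation $e_{\alpha,1}x_{-1}|0\rangle=\mathbf k\langle e_\alpha,x\rangle|0\rangle$. By (5) and (6), this gives
$$S^x_\alpha+\sum_{\beta>\alpha}P^{e_\alpha}_\beta S^x_\beta\in\Lambda[y].$$
Descending induction on the height of $\alpha$ gives $S^x_\alpha\in\Lambda[y]$. So $w$ is defined over $\Lambda$, and specializes to every level $\kappa\in K$.
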